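\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\title{{\large\bf Multiple list colouring of triangle free planar graphs:\\
a proof by one count}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Zhu showed that if $17k<m$, then some triangle free planar graph
fails to be $(3m+k,m)$-choosable. This note derives their theorem from a
single weighted count.
\end{abstract}

\section{Introduction}

Three colours suffice for a triangle free planar graph, by Gr\"otzsch's
theorem \cite{Grotzsch}, but lists of three colours need not, by an example
of Voigt \cite{Voigt}. This note concerns the extension of Voigt's result to
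colourings in which each vertex receives several colours.

Suppose each vertex $s$ of a graph $G$ has a list $L(s)$ of colours. A
{\em $b$-fold $L$-colouring} $\phi$ selects a $b$-element set
$\phi(s)\subseteq L(s)$ for each $s$, with $\phi(s)\cap\phi(t)=\emptyset$ for
every edge $st$. If such a colouring exists whenever all lists have size $a$,
then $G$ is {\em $(a,b)$-choosable}. The {\em strong fractional choice number}
$ch_f^*(G)$ is the infimum of the positive reals $\alpha$ such that $G$ is
$(\lceil\alpha m\rceil,m)$-choosable for all $m\ge1$ (see \cite{JZ,Zhu}). We
write $ch_f^*({\cal Q})$ for its supremum over the class ${\cal Q}$ of
triangle free planar graphs.

Hu and Xu \cite{HX} recently proved that $ch_f^*({\cal Q})\le\frac{15}{4}$.
The best lower bound that we know of is the following theorem of Jiang and
Zhu, whose case $m=1$ is Voigt's result.

\begin{theorem}[Jiang and Zhu \cite{JZ}]\label{main}
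For every integer $m\ge1$, some triangle free planar graph is not
$(3m+\lceil\frac m{17}\rceil-1,m)$-choosable. Hence
$ch_f^*({\cal Q})\ge3+\frac1{17}$.
\end{theorem}

The proof in \cite{JZ} follows a supposed colouring through a $16$-vertex
graph $H$. At one vertex after another it estimates how much of each colour
set is used, and the error in each estimate is carried into the next.

We keep the graph $H$ of \cite{JZ}, with its vertices renamed, and the way
its copies are glued together. What we replace is the chain of estimates. We
split $H$ into stars and pentagons, and this decomposition supplies both the
lists and a weighting of the vertices. Each colour is then bounded on its
own, by one of three observations, and the bounds are added. The constant
$17$ turns out to be the largest weight of an independent set of $H$.

Our lists become those of \cite{JZ} when certain disjoint pieces are given
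the same colours. Building lists from pieces imitates the uncolourable lists
on Gallai trees \cite{ERT}. Counting colour by colour is the idea behind
Hall's condition for list colouring, due to Hilton and Johnson \cite{HJ}.
Weighted counts, including the device of balancing a vertex against its
neighbours, were used by Gu and Xu \cite{GX} and by Hu and Li \cite{HL} for
multiple list colouring of graphs that contain triangles. No result of these
papers is needed below.

\section{The proof of Theorem \ref{main}}

Fix $m\ge1$ and put $k=\lceil\frac m{17}\rceil-1$, so that $0\le17k<m$.

The graph $H$ is the union of nine {\em pieces}: the two pentagons
$Y=y_1y_2y_3y_4y_5$ and $Z=z_1z_2z_3z_4z_5$, and the following seven stars.
\[
\begin{array}{l|c|c|c|c|c|c|c}
\text{centre}&u&v&x_1&x_2&x_3&x_4&y_5\\ \hline
\text{leaves}&x_1,x_2,x_3,y_1,z_1&x_1,x_2,y_3&y_2&x_4,y_4,z_5&z_2&z_4&x_3,x_4,z_3
\end{array}
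\]
Figure \ref{fig} is a plane drawing with $u$ and $v$ on the outer face. Each
pentagon is induced and no vertex outside it has two neighbours on it, so no
triangle uses a pentagon edge. Apart from pendant edges, the stars form a
$4$-cycle $ux_1vx_2$ and a $5$-cycle $ux_3y_5x_4x_2$ that share one edge.
Thus $H$ is triangle free.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85,
  one/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.5mm,font=\small},
  three/.style={one,fill=black!20},
  five/.style={one,fill=black,text=white},
  zero/.style={one,rectangle}]
\node[zero]  (u)  at (0,0)     {$u$};
\node[zero]  (v)  at (8,8)     {$v$};
\node[three] (x1) at (0,8)     {$x_1$};
\node[five]  (x2) at (8,0)     {$x_2$};
\node[one]   (x3) at (1.9,3.3) {$x_3$};
\node[one]   (x4) at (6.1,3.3) {$x_4$};
\node[three] (y1) at (1.4,5.4) {$y_1$};
\node[three] (y2) at (2.6,7)   {$y_2$};
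\node[three] (y3) at (5.4,7)   {$y_3$};
\node[three] (y4) at (6.6,5.4) {$y_4$};
\node[three] (y5) at (4,4.9)   {$y_5$};
\node[one]   (z1) at (3.1,0.9) {$z_1$};
\node[one]   (z2) at (2.9,2.3) {$z_2$};
\node[one]   (z3) at (4,3.4)   {$z_3$};
\node[one]   (z4) at (5.1,2.3) {$z_4$};
\node[one]   (z5) at (4.9,0.9) {$z_5$};
\draw[very thick] (y1)--(y2)--(y3)--(y4)--(y5)--(y1);
\draw[very thick] (z1)--(z2)--(z3)--(z4)--(z5)--(z1);
\foreach \p/\q in {u/x1,u/x2,u/x3,u/y1,u/z1,v/x1,v/x2,v/y3,x1/y2,%
x2/x4,x2/y4,x2/z5,x3/z2,x4/z4,y5/x3,y5/x4,y5/z3}
  \draw[-latex] (\p)--(\q);
\end{tikzpicture}
\caption{The pieces of $H$. The pentagons are bold, and arrows lead from the
centre of each star to its leaves. White, grey and black discs have weights
$1$, $3$ and $5$; squares have weight $0$.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem}
For any two disjoint sets $A,B$ of $m$ colours, $H$ has a list assignment
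$L$ with $L(u)=A$, $L(v)=B$ and all other lists of size $3m+k$ that admits no
$m$-fold $L$-colouring.
\end{lemma}

\begin{proof}
Give each star $m$ colours of its own, using $A$ and $B$ for the stars
centred at $u$ and $v$. Give each pentagon $2m$ colours of its own, and take
$k$ further colours, called {\em spare}. For $s\ne u,v$, let $L(s)$ consist
of the spare colours and the colours of all pieces containing $s$. Each $x_i$
lies in three stars, and each $y_i$ and $z_i$ lies in one star and one
pentagon, so $|L(s)|=3m+k$.

Define weights by
\[
\begin{gathered}
w(u)=w(v)=0,\qquad w(x_3)=w(x_4)=w(z_i)=1,\\
w(x_1)=w(y_i)=3,\qquad w(x_2)=5,
\end{gathered}
\]
where $1\le i\le5$. The total weight is $30$, and each centre other than
$u,v$ weighs exactly as much as its leaves together.

Suppose there is an $m$-fold $L$-colouring. Call the total weight of the
vertices that receive a colour its {\em load}. Every vertex receives $m$
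colours, so the loads add up to $30m$. On the other hand:
\begin{itemize}
\item A colour of a star is used on the centre alone or only on leaves, and
the colours of $A$ and $B$ must be used on the centre. So its load is at most
the weight of the centre. The seven centres have total weight $13$.
\item A colour of a pentagon is used at most twice. So its load is at most
$6$ for $Y$ and at most $2$ for $Z$.
\item A spare colour is used at most twice on each pentagon, and it misses an
end of the edge $x_2x_4$. The $x_i$ have total weight $10$, so its load is at
most $6+2+9=17$.
\end{itemize}
Adding up the loads gives
\[
30m\ \le\ 13m+(6+2)\cdot2m+17k\ =\ 29m+17k,
\]
which contradicts $17k<m$.
\end{proof}

Take disjoint sets $U,V$ of $3m+k$ colours. Form $G$ from copies $H_{A,B}$ of
$H$, one for each pair of $m$-element sets $A\subseteq U$ and $B\subseteq V$,
that share $u$ and $v$ and are otherwise disjoint. Since $u$ and $v$ are
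nonadjacent and lie on the outer face of $H$, the graph $G$ is triangle free
and planar. Give $u$ the list $U$, give $v$ the list $V$, and give the other
vertices of $H_{A,B}$ their lists from Lemma \ref{lem}. An $m$-fold colouring
$\phi$ of $G$ from these lists would restrict to a colouring of
$H_{\phi(u),\phi(v)}$ that the lemma rules out. So $G$ is not
$(3m+k,m)$-choosable.

Finally, $\lceil\alpha m\rceil\le3m+k$ whenever $\alpha\le3+\frac km$, so
$ch_f^*(G)\ge3+\frac km$. Letting $m\to\infty$ gives
$ch_f^*({\cal Q})\ge3+\frac1{17}$, and Theorem \ref{main} is proved.

\section{An open question}

The bound on the load of a spare colour cannot be lowered, because the set
$\{x_1,x_2,x_3,y_1,y_3,z_1,z_3\}$ is independent and has weight $17$. The
count itself, however, applies to any weighted graph assembled from stars and
odd cycles in the same manner. Jiang and Zhu \cite{JZ} asked for the exact
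value of $ch_f^*({\cal Q})$, and a wide gap remains between $3+\frac1{17}$
and the upper bound $\frac{15}4$ of \cite{HX}.

\begin{question}
Does another arrangement of stars and odd cycles show that
$ch_f^*({\cal Q})>3+\frac1{17}$?
\end{question}

\end{document}
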